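# Scattering without symmetry for the energy-critical shifted wave equation on hyperbolic space, and the sharp focusing threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite-energy solution of the defocusing energy-critical shifted wave equation on $\mathbb H^n$, $n\ge3$, is global and scatters, with a space-time bound depending only on the energy. This was known for radial data when $3\le n\le5$. For the focusing equation with $3\le n\le5$ we prove the sharp dichotomy between scattering and blow-up below the Poincaré–Sobolev threshold, again without symmetry. The results also hold for every Klein–Gordon mass.

## 1. Introduction

Let $n\ge3$, $\rho=(n-1)/2$, $m\ge0$ and $\zeta=\pm1$. We study real-valued solutions on $\mathbb H=\mathbb H^n$ of
$$u_{tt}+Lu=F(u),\qquad L=-\Delta-\rho^2+m^2,\qquad F(u)=\zeta|u|^{4/(n-2)}u.\tag{1.1}$$
The main case is $m=0$, the *shifted* wave equation, in which $L$ has no spectral gap. Throughout,
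$$p=\frac{2n}{n-2},\qquad q=\frac{2(n+1)}{n-2},\qquad r=\frac{2(n+1)}{n-1}.$$

Let $X$ be the completion of $C_c^\infty(\mathbb H)$ in the norm $\|f\|_X=\|L^{1/2}f\|_2$, and let $\mathcal H=X\times L^2$. For $m>0$ we have $X=H^1$. For $m=0$, $X$ is the space $H^{0,1}$ of [Sh], which is not contained in $L^2$. Write $\vec u=(u,u_t)$ and
$$Q(f)=\|f\|_X^2,\qquad P(f)=\|f\|_p^p,\qquad E(\vec u)=\tfrac12\|\vec u\|_{\mathcal H}^2-\tfrac\zeta pP(u).$$
Let $S>0$ be the best constant in the Poincaré–Sobolev inequality $S\|f\|_p^2\le Q(f)$ (see [MS]), and put
$$\kappa=S^{n/2},\qquad E_*=\kappa/n.$$
Let $\mathcal L(t)$ be the unitary group on $\mathcal H$ that solves $v_{tt}+Lv=0$. A global solution *scatters* if $\mathcal L(-t)\vec u(t)$ converges in $\mathcal H$ as $t\to+\infty$ and as $t\to-\infty$.

### Previous results

- Shen [Sh] proved global existence and scattering for $m=0$, $\zeta=-1$, $3\le n\le5$ and **radial** data. He stated the non-radial case as an expected but unproved result. Subcritical powers had been treated by Shen and Staffilani [ShSt].
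- Lawrie, Oh and Shahshahani [LOS] proved non-radial defocusing scattering for $n=3$ and $m>0$, also with repulsive potentials. They remark that their proof adapts to $n=4,5$. Their work excludes the shifted case.
- For the Schrödinger equation, the defocusing critical problem is treated in [IPS] and [A1]. Banica and Duyckaerts [BD] obtained a focusing dichotomy for subcritical powers and radial data in low dimensions.

I know of no earlier large-data non-radial scattering theorem for (1.1) with $m=0$, and of no earlier threshold scattering theorem for (1.1) with $\zeta=1$.

### New results

**Theorem 1.** Let $m\ge0$ and $(u_0,u_1)\in\mathcal H$. Let $u$ be the maximal solution of (1.1) with these data, and let $E$ be its energy.

**(a)** Let $\zeta=-1$, $n\ge3$ and $E\le E_0<\infty$. Then $u$ is global, scatters, and
$$\|u\|_{L^q(\mathbb R\times\mathbb H)}\le C(n,m,E_0).\tag{1.2}$$

**(b)** Let $\zeta=1$, $3\le n\le5$, $E\le E_0<E_*$ and $Q(u_0)<\kappa$. Then $u$ is global, scatters, and satisfies (1.2).

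**(c)** Let $\zeta=1$, $n\ge3$, $E<E_*$ and $Q(u_0)>\kappa$. Then $u$ blows up in finite time in both directions. We do not assume $u_0\in L^2$.

The equality $Q(u_0)=\kappa$ is impossible when $E<E_*$. So for $3\le n\le5$, parts (b) and (c) classify all focusing solutions with $E<E_*$. Part (b) rests on the following estimate.

**Theorem 2.** Let $n\ge3$, $m\ge0$, $\zeta=1$, $E<E_*$ and $Q(u_0)<\kappa$. Then, on the maximal interval of existence $I$,
$$\int_I\int_{\mathbb H}|u|^p\,d\mu\,dt\le\frac{n^2E}{\sqrt{1-(E/E_*)^2}}.$$

**Sharpness.** For $\zeta=1$ one computes $E_*=\inf_{f\ne0}\max_{s>0}E(sf,0)$. So at every higher energy level, a line segment of data joins the region in (b) to the region in (c).

For $n\ge4$ and $m<1/2$, the constant $S$ is attained and is smaller than the Euclidean Sobolev constant [MS]. A normalized extremizer is then a static, non-scattering solution with $E=E_*$ and $Q=\kappa$. For $n=3$, $S$ equals the Euclidean constant [BFL]. These facts are not used in the proofs.

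**Scope.** The constant in (1.2) is not explicit. The restriction $n\le5$ in (b) enters only through the Euclidean theorem of Kenig and Merle. Our proof gives (b) in every dimension in which that theorem holds (see [LZ] for a discussion of $n\ge6$), but we claim it only for $n\le5$.

### Method

Morawetz estimates on $\mathbb H^n$ with a weight of constant Laplacian are due to Ionescu and Staffilani [IS]; see also [ShSt]. We take the weight to be a Busemann function. The resulting virial functional is tied to dilations along horospheres, and this makes it coercive all the way up to $E_*$. In Euclidean problems, virial functionals involving only some directions appear in [Pa] and, below a ground state, in [A2].

To pass from the $L^p$ bound to (1.2), we subdivide time and find a concentration bubble in each subinterval, following Bourgain [Bo]. We use orthogonal frames as in [BG] and Euclidean limits as in [IPS, LOS]. We then count the bubbles directly. This requires no stability theory, nonlinear profile decomposition or minimal counterexample, and it works in all dimensions.

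## 2. Quoted results and local theory

Constants may depend on $n$ and $m$. Put $\omega=L^{1/2}$, $\Lambda=(1-\Delta)^{1/2}$ and $H^{s,a}=\Lambda^{-s}L^a(\mathbb H)$. We use the following known facts.

**(I) Sobolev spaces** ([Tr, Ch. 7], [APV, §3]). For $1<a<\infty$, the spaces $H^{s,a}$ satisfy the usual duality, complex interpolation and embedding theorems. They equal $W^{s,a}$ for integers $s\ge0$. For a uniform partition of unity in normal coordinates, $\|f\|_{H^{s,a}}^a\simeq\sum_j\|\chi_jf\|_{H^{s,a}(\mathbb R^n)}^a$.

**(II) Dispersion** ([APV, §5] for $m=0$; [AP, §4] for $m>0$). For $t\ne0$,
$$\|\Lambda^{-1}e^{it\omega}f\|_r\lesssim|t|^{-2/r}\|f\|_{r'}.\tag{2.1}$$
The cited results give faster decay for $|t|\ge1$.

**(III) Strichartz estimate** ([Sh, Theorem 3.7] for $m=0$; [AP, §5] for $m>0$). For all $n\ge3$,
$$\|\Lambda^{1/2}\omega^{-1}e^{it\omega}f\|_{L^r(\mathbb R\times\mathbb H)}\lesssim\|f\|_2.\tag{2.2}$$

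**(IV) Euclidean scattering.** A subscript $e$ denotes the corresponding object for $U_{\tau\tau}-\Delta U=F(U)$ on $\mathbb R^n$. Thus $\mathcal H_e=\dot H^1\times L^2$, and $\kappa_e=S_e^{n/2}$, where $S_e$ is the best Sobolev constant. Let $(f,g)\in\mathcal H_e$ and assume one of the following:

- $\zeta=-1$ and $n\ge3$ ([SS, BS, BG, Na]);
- $\zeta=1$, $3\le n\le5$, $E_e(f,g)<\kappa_e/n$ and $\|\nabla f\|_2^2<\kappa_e$ ([KM]).

Then there is a global solution $\vec U\in C(\mathbb R;\mathcal H_e)$ with these data. It conserves energy, satisfies $U\in L^q(\mathbb R^{1+n})$, and scatters in both directions.

### Linear and nonlinear estimates

On a time interval $I$ define
$$Z=L^q_{t,x},\qquad W=L^r_tH^{1/2,r},\qquad N=L^{r'}_tH^{1/2,r'},\qquad N^*=L^r_tH^{-1/2,r}.$$
Let $1/b=1/r-1/(2n)$. Then $p<q<b<\infty$ and $H^{1/2,r}\subset L^b$. Also $1/q=(1-\theta)/p+\theta/b$ with $\theta=r/q$. Hence
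$$\|g\|_q^q\lesssim\|g\|_{L^{p,\infty}}^{q-r}\|g\|_b^r.\tag{2.3}$$
In particular, $L^\infty_tX\cap W\subset Z$.

Since $\omega\Lambda^{-1}$ is bounded on $L^2$, (2.2) gives $\|e^{it\omega}f\|_{N^*}\lesssim\|f\|_2$. By duality and the Christ–Kiselev lemma [CK], which applies because $r'<r$, solutions of $w_{tt}+Lw=G$ satisfy
$$\sup_I\|\vec w\|_{\mathcal H}+\|w\|_W+\|w\|_Z+\|w_t\|_{N^*}\lesssim\|\vec w(t_0)\|_{\mathcal H}+\|G\|_N.\tag{2.4}$$
If $\vec w(t_0)=0$, applying this to $\Lambda^{-1/2}w$ gives
$$\|w\|_{L^r_{t,x}}\lesssim\|G\|_{L^{r'}_{t,x}}.\tag{2.5}$$

Since $1/r'=(p-2)/q+1/r$, we have
$$\|F(u)\|_N\lesssim\|u\|_Z^{p-2}\|u\|_W,\qquad
\|F(u)-F(v)\|_{L^{r'}_{t,x}}\lesssim(\|u\|_Z+\|v\|_Z)^{p-2}\|u-v\|_{L^r_{t,x}}.\tag{2.6}$$
The second bound is Hölder's inequality. For the first, write $\chi_jF(u)=\chi_jF(\tilde\chi_ju)$ with slightly larger cutoffs $\tilde\chi_j$. Apply the Euclidean fractional chain rule [CW],
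$$\|F(f)\|_{H^{1/2,r'}}\lesssim\|f\|_q^{p-2}\|f\|_{H^{1/2,r}},$$
in each chart, and then use (I) and Hölder's inequality in $j$ and $t$.

A *solution* on $I$ is a function with $\vec u\in C(I;\mathcal H)$ that lies in $W$ on compact subintervals and satisfies Duhamel's formula. For such a function, $u(t)-u(s)=\int_s^tu_t\in L^2$.

For $m=0$ and $n\le5$ these are exactly the solutions of [Sh]. Indeed, those lie in $W$ by [Sh, Theorem 3.7]. Conversely, ours lie locally in time in $L_t^{p-1}L_x^{2(p-1)}$ by [Sh, Theorem 3.8] and [CK].

**Lemma 3.** All data in $\mathcal H$ have a unique maximal solution. If $t_0\in I$, $\|\vec u(t_0)\|_{\mathcal H}\le K$ and $\|u\|_{Z(I)}\le M$, then
$$\|u\|_{W(I)}+\|F(u)\|_{N(I)}\le C(K,M).\tag{2.7}$$
A maximal solution with finite $Z$ norm is global and scatters.

*Proof.* Choose an interval on which the free evolution has $W\cap Z$ norm at most a small $\eta$. The ball of radius $2\eta$ in $W\cap Z$ is complete in the $L^r_{t,x}$ metric, by weak compactness. By (2.4)–(2.6), the Duhamel map is a contraction of this ball. Uniqueness follows from (2.5) and (2.6) on short intervals.

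To obtain (2.7), split $I$ into $C(M)$ intervals of small $Z$ norm and apply (2.4) and (2.6) on each. If the $Z$ norm on the maximal interval is finite, then $F(u)\in N$ there. Hence $\mathcal L(-t)\vec u(t)$ converges at both endpoints, and local existence excludes a finite endpoint. ∎

## 3. The horospherical virial identity

We use the half-space model $\mathbb H=\{(x,y):x\in\mathbb R^{n-1},\ y>0\}$, with $d\mu=y^{-n}dx\,dy$. Put
$$\Gamma=y\partial_y-\rho.$$
Since $\int y\partial_yf\,d\mu=(n-1)\int f\,d\mu$, the operator $\Gamma$ is skew-symmetric. A computation gives $L=-y^2\Delta_x-\Gamma^2+m^2$. Therefore
$$Q=Q_h+Q_v,\qquad Q_h(f)=\|y\nabla_xf\|_2^2,\qquad Q_v(f)=\|\Gamma f\|_2^2+\|mf\|_2^2.\tag{3.1}$$
This decomposition extends to $X$ by density.

For $f\in C_c^\infty$, the commutation relation $y\nabla_x\Gamma=(\Gamma-1)y\nabla_x$ and skew-symmetry give
$$\langle Lf,\Gamma f\rangle=-Q_h(f).\tag{3.2}$$
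This extends to $f\in X$ with $Lf\in L^2$: approximate first by $H^2$ functions using spectral cutoffs, and then by test functions. Also,
$$\langle F(f),\Gamma f\rangle=\zeta(n-1)\Big(\frac1p-\frac12\Big)P(f)=-\zeta\frac{n-1}nP(f),\tag{3.3}$$
which extends to $f\in H^{1,p}$.

**Lemma 4.** Solutions conserve energy, and
$$\Big[\langle u_t,\Gamma u\rangle\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big(Q_h(u)-\zeta\frac{n-1}nP(u)\Big)dt.\tag{3.4}$$

*Proof.* Let $v=e^{\varepsilon\Delta}u$. Then $v\in C^1_tX\cap C_tH^{1,p}$, $v_t\in C_tH^1\cap C_t^1L^2$ and $Lv\in C_tL^2$. Moreover,
$$v_{tt}+Lv=F(v)+G_\varepsilon,\qquad G_\varepsilon=e^{\varepsilon\Delta}F(u)-F(v).$$
By direct differentiation, using (3.2) and (3.3), the two claimed identities hold for $v$ with the error terms $\int\langle G_\varepsilon,v_t\rangle dt$ and $\int\langle G_\varepsilon,\Gamma v\rangle dt$, respectively.

By (2.6), $F(v)$ is bounded in $N$ and tends to $F(u)$ in $L^{r'}_{t,x}$ as $\varepsilon\to0$. So $G_\varepsilon\rightharpoonup0$ weakly in $N$.

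The operator $\Gamma$ maps $H^{1,r}$ to $L^r$ and, by duality, $L^r$ to $H^{-1,r}$. By interpolation it maps $W$ to $N^*$. Thus $\Gamma v\to\Gamma u$ and $v_t\to u_t$ strongly in $N^*$, and both errors tend to zero. The other terms converge because $\vec v(t)\to\vec u(t)$ boundedly in $\mathcal H$. ∎

Let $J=Q/2-P/p$. The sharp Sobolev inequality reads $P/\kappa\le(Q/\kappa)^{p/2}$. Hence
$$Q(f)\le\kappa\quad\Longrightarrow\quad P(f)\le Q(f)\ \text{ and }\ J(f)\ge Q(f)/n.\tag{3.5}$$
If $\zeta=1$ and $E<E_*$, it follows that $Q(u(t))$ never equals $\kappa$. So each of the conditions $Q<\kappa$ and $Q>\kappa$ is preserved by the flow. In the first case,
$$\|\vec u(t)\|_{\mathcal H}^2\le nE.\tag{3.6}$$
The bound (3.6) also holds when $\zeta=-1$.

**Lemma 5 (coercivity).** If $Q(f)<\kappa$ and $J(f)\le\alpha E_*$ with $0\le\alpha<1$, then
$$Q_h(f)-\frac{n-1}nP(f)\ge\frac{\sqrt{1-\alpha^2}}n\,P(f).$$

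*Proof.* Assume $f\ne0$. Replacing $f$ by $f(x/\sigma,y)$ multiplies $Q_h$ by $\sigma^{n-3}$, and multiplies $Q_v$ and $P$ by $\sigma^{n-1}$. The sharp Sobolev inequality for the dilated function gives
$$(\kappa\sigma)^{2/n}P^{(n-2)/n}\le Q_h+\sigma^2Q_v\qquad(\sigma>0).$$
Choose $\sigma=P/\kappa$, which lies in $(0,1)$ by (3.5). Then
$$P\le(1-\sigma^2)Q_h+\sigma^2Q.$$
Now $Q=2J+\frac{n-2}nP$ and $\sigma J\le\alpha P/n$. Substituting gives
$$(1-\sigma^2)\Big(Q_h-\frac{n-1}nP\Big)\ge\frac Pn\,(1+\sigma^2-2\alpha\sigma).$$
Finally, $2\sigma\alpha+(1-\sigma^2)\sqrt{1-\alpha^2}\le1+\sigma^2$ by Cauchy–Schwarz. ∎

**Proof of Theorem 2.** By (3.1) and (3.6), $|\langle u_t,\Gamma u\rangle|\le\frac12\|\vec u\|_{\mathcal H}^2\le nE/2$. Apply (3.4) and Lemma 5 with $\alpha=E/E_*$. ∎

When $\zeta=-1$, (3.4) gives directly $\int P(u)\,dt\le2nE/(n-1)$.

Fix $E_0>0$, and call a solution *admissible* if it satisfies the hypotheses of Theorem 1(a) or 1(b). We have shown that admissible solutions satisfy
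$$\sup_t\|\vec u(t)\|_{\mathcal H}\le K:=\sqrt{nE_0},\qquad\int P(u(t))\,dt\le C(E_0).\tag{3.7}$$

## 4. Concentration at a small scale

**Lemma 6.** There is $c=c(K)>0$ with the following property. Let $u$ be a solution on a compact interval $I$ with
$$\sup_I\|\vec u\|_{\mathcal H}\le K,\qquad\|u\|_{Z(I)}=1,\qquad\ell:=\int_IP(u)\,dt\le1.$$
Then there are $\lambda\in(0,\ell]$, $z\in\mathbb H$ and an interval $[t_0,t_0+c\lambda]\subset I$ such that
$$\int_{B(z,\lambda)}|u(t)|\,d\mu\ge c\lambda^{(n+2)/2}\qquad\text{for all }t\in[t_0,t_0+c\lambda].\tag{4.1}$$

*Proof.* The spherical functions are
$$\varphi_\nu(s)=c_n(\sinh s)^{2-n}\int_{-s}^s(\cosh s-\cosh w)^{(n-3)/2}e^{-i\nu w}\,dw.$$
Hence $|\varphi_\nu(s)-\varphi_0(s)|\le|\nu|\,s\,\varphi_0(s)$. For $0<\lambda\le1$ define
$$A_\lambda f(z)=\frac1{c_\lambda}\int_{B(z,\lambda)}f\,d\mu,\qquad c_\lambda=\int_{B(o,\lambda)}\varphi_0\,d\mu\simeq\lambda^n,$$
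where $o$ is the origin. The Fourier multiplier of $A_\lambda$ is $c_\lambda^{-1}\int_{B(o,\lambda)}\varphi_\nu\,d\mu$, which differs from $1$ by at most $\lambda|\nu|$. The multiplier of $\omega$ is $\sqrt{\nu^2+m^2}$. By Plancherel and density,
$$\|f-A_\lambda f\|_2\le\lambda\|f\|_X\qquad(f\in X).\tag{4.2}$$
The normalization by $\varphi_0$ is what makes this true when $m=0$.

Put
$$\beta=\sup_{t\in I,\ 0<\lambda\le\ell}\lambda^{(n-2)/2}\|A_\lambda u(t)\|_\infty,\qquad h_0=2\beta\ell^{-(n-2)/2}.$$
Here $\beta$ is finite by Hölder's inequality and positive because $u\ne0$. Since $q-p=2/(n-2)$,
$$\iint_{|u|\le h_0}|u|^q\le h_0^{q-p}\ell=(2\beta)^{2/(n-2)}.$$

For $h\ge h_0$, take $\lambda=(2\beta/h)^{2/(n-2)}\le\ell$. Then $|A_\lambda u|\le h/2$. By (4.2) and Chebyshev's inequality,
$$\mu\{|u(t)|>h\}\le4K^2\lambda^2h^{-2}=4K^2(2\beta)^{p-2}h^{-p}.$$
Thus $g=u\mathbf 1_{\{|u|>h_0\}}$ satisfies $\|g(t)\|_{L^{p,\infty}}^p\lesssim K^2\beta^{p-2}$. Applying (2.3) to $g$ and using (2.7), we get
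$$1=\|u\|_Z^q\le(2\beta)^{2/(n-2)}+C(K)\,\beta^{(p-2)(q-r)/p}.$$

So $\beta$ is bounded below in terms of $K$. There are therefore $t_*\in I$, $z\in\mathbb H$ and $\lambda\le\ell$ with
$$\Big|\int_{B(z,\lambda)}u(t_*)\,d\mu\Big|\gtrsim_K\lambda^{(n+2)/2}.$$
The time derivative of this integral is $O(K\lambda^{n/2})$. Also $\lambda\le\ell\le C(K)|I|$. For small $c$, we can thus choose a subinterval of $I$ of length $c\lambda$ containing $t_*$, and (4.1) holds on it. ∎

## 5. Euclidean frames

A *frame* is a sequence $(t_k,z_k,\lambda_k)$ in $\mathbb R\times\mathbb H\times(0,1]$ with $\lambda_k\to0$. Two frames are *equivalent* if
$$\Big|\log\frac{\lambda_k}{\lambda_k'}\Big|+\frac{|t_k-t_k'|+d(z_k,z_k')}{\lambda_k+\lambda_k'}$$
is bounded, and *orthogonal* if this quantity tends to infinity. The first condition defines an equivalence relation.

Given a frame, write $z_k=(x_k,y_k)$. For $\xi=(\xi',\xi_n)\in\mathbb R^n$ with $a_k(\xi):=1+\lambda_k\xi_n>0$, set
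$$T_kf(\xi)=\lambda_k^{(n-2)/2}f(z_k+\lambda_ky_k\xi),\qquad T_k(f,g)=(T_kf,\lambda_kT_kg).$$
For space-time functions $u_k$, write $\tilde u_k(\tau)=T_k[u_k(t_k+\lambda_k\tau)]$.

In these coordinates the metric is $\lambda_k^2a_k^{-2}|d\xi|^2$, and $a_k\to1$ locally uniformly. Equation (1.1) becomes
$$\partial_\tau^2\tilde u_k-a_k^2\Delta_\xi\tilde u_k+(n-2)\lambda_ka_k\partial_{\xi_n}\tilde u_k+\lambda_k^2(m^2-\rho^2)\tilde u_k=F(\tilde u_k).\tag{5.1}$$
The $L^p_x$ and $L^q_{t,x}$ norms are preserved if $\xi$-space carries the measure $a_k^{-n}d\xi$. By (3.1), with $\tilde f=T_kf$,
$$Q(f)=\int\Big(a_k^2|\nabla_{\xi'}\tilde f|^2+|a_k\partial_{\xi_n}\tilde f-\rho\lambda_k\tilde f|^2+m^2\lambda_k^2\tilde f^2\Big)a_k^{-n}d\xi.$$

Consequently, if $(f_k,g_k)$ is bounded in $\mathcal H$, then $T_k(f_k,g_k)$ is bounded in $H^1_{\rm loc}\times L^2_{\rm loc}$. If it converges weakly there to $(f,g)$, then $f\in L^p$, $(f,g)\in\mathcal H_e$, and
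$$\|\nabla f\|_2\le\liminf\|f_k\|_X,\qquad\|g\|_2\le\liminf\|g_k\|_2.\tag{5.2}$$
Moreover, for $\vec\phi\in\mathcal D:=C_c^\infty(\mathbb R^n)^2$,
$$\langle(f_k,g_k),T_k^{-1}\vec\phi\rangle_{\mathcal H}\to\langle(f,g),\vec\phi\rangle_{\mathcal H_e}.\tag{5.3}$$
In particular, $\|T_k^{-1}\vec\phi\|_{\mathcal H}\to\|\vec\phi\|_{\mathcal H_e}$.

**Lemma 7 (nonlinear limits).** Let $u_k$ be admissible solutions, and suppose $T_k\vec u_k(t_k)\rightharpoonup(f,g)$ locally. Then (IV) applies to $(f,g)$. Let $U$ be the resulting global solution.

If $I_k\ni t_k$ are intervals with $\sup_k\|u_k\|_{Z(I_k)}<\infty$, and $\tilde I_k=(I_k-t_k)/\lambda_k$, then
$$\mathbf 1_{\tilde I_k}(\tilde u_k-U)\to0\quad\text{in }L^p_{\rm loc}(\mathbb R^{1+n}).\tag{5.4}$$

*Proof.* The first claim needs proof only for $\zeta=1$. Testing the Sobolev inequality on $T_k^{-1}\phi$, with $\phi\in C_c^\infty(\mathbb R^n)$, shows $\kappa\le\kappa_e$. By (5.2), $\|\nabla f\|_2^2\le nE_0<\kappa\le\kappa_e$.

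Let $f_k=u_k(t_k)$ and $\phi_k=T_k^{-1}\phi$. Then
$$Q(f_k)-Q(f_k-\phi_k)\to Q_e(f)-Q_e(f-\phi),$$
$$P(f_k)-P(f_k-\phi_k)\to P_e(f)-P_e(f-\phi).$$
The first limit follows from (5.3). The second follows from Rellich's theorem, since the rescaled integrand is supported in $\operatorname{supp}\phi$ and is $O(1+|T_kf_k|^{p-1})$.

If $\phi$ is close to $f$ in $\dot H^1$, then $Q(f_k-\phi_k)<\kappa$ for large $k$, so $J(f_k-\phi_k)\ge0$ by (3.5). Therefore
$$\liminf J(f_k)\ge J_e(f)-J_e(f-\phi).$$
Letting $\phi\to f$ and using (5.2) gives $E_e(f,g)\le E_0<\kappa_e/n$. So (IV) applies.

For (5.4), it suffices to show that every subsequence has a further subsequence along which it holds. We may assume the endpoints of $\tilde I_k$ converge to $\tau_\pm\in[-\infty,\infty]$. On bounded subsets of $\tilde I_k\times\mathbb R^n$, the functions $\tilde u_k$ are bounded in space-time $H^1$ and in $L^q$. Since $q>p$, Rellich's theorem gives, along a subsequence,
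$$\mathbf 1_{\tilde I_k}\tilde u_k\to\mathbf 1_{(\tau_-,\tau_+)}w\quad\text{in }L^p_{\rm loc}(\mathbb R^{1+n}),$$
with $w\in L^q((\tau_-,\tau_+)\times\mathbb R^n)$. If $\tau_-=\tau_+$ we are done. Otherwise, pass to the limit in the weak formulation of the Cauchy problem for (5.1). This shows that $w$ solves the Euclidean equation with data $(f,g)$ at $\tau=0$.

It remains to show $w=U$. For $0<T<\tau_+$, let $\mathcal C_T=\{0<\tau<T,\ |\xi|<R-\tau\}$. Since $r<q$, we have $w-U\in L^r(\mathcal C_T)$. The Euclidean version of (2.5) [St] and finite speed of propagation give
$$\|w-U\|_{L^r(\mathcal C_T)}\lesssim\big\|(|w|+|U|)^{p-2}(w-U)\big\|_{L^{r'}(\mathcal C_T)}.$$
Split time into finitely many intervals on which $w$ and $U$ have small $L^q$ norm. Hölder's inequality gives $w=U$ in the cone on each interval in turn. The radius $R$ is arbitrary, and negative times are handled in the same way. ∎

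**Lemma 8 (test waves).** Given a frame and $\vec\phi\in\mathcal D$, let
$$\vec v_k(t)=\mathcal L(t-t_k)T_k^{-1}\vec\phi,\qquad\vec V(\tau)=\mathcal L_e(\tau)\vec\phi.$$

1. For each $R$ and large $k$, the functions $\partial_\tau\tilde v_k$ on $[-R,R]\times\mathbb R^n$ are supported in a fixed compact set. They converge weakly in $L^p$ there to $\partial_\tau V$.
2. We have $\limsup_k\|\partial_tv_k\|_{N^*(\{|t-t_k|\ge R\lambda_k\})}\le C(\vec\phi)R^{-1/r}$.
3. If $v_k'$ is built in the same way from an orthogonal frame and $\vec\phi'\in\mathcal D$, then the time-independent quantity $\langle\vec v_k,\vec v_k'\rangle_{\mathcal H}$ tends to zero.

*Proof.* Write $T_k^{-1}\vec\phi=(f_k,g_k)$. For $s\ge0$ and $1<a<\infty$,
$$\lambda_k^{-1}\|f_k\|_{H^{s,a}}+\|g_k\|_{H^{s,a}}\lesssim\lambda_k^{n/a-n/2-s}.\tag{5.5}$$
This follows by a change of variables for integer $s$, and by interpolation otherwise.

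(1) The support claim is finite speed of propagation. Conservation of the linear energy of $\partial_tv_k$ gives
$$\|\partial_tv_k(t)\|_p\lesssim\|g_k\|_X+\|Lf_k\|_2\lesssim\lambda_k^{-1}.$$
Thus $\tilde v_k$ and $\partial_\tau\tilde v_k$ are bounded in $L^p([-R,R]\times\mathbb R^n)$. By the linear version of (5.1), every weak limit of $\tilde v_k$ solves the free Euclidean equation with data $\vec\phi$. It therefore equals $V$.

(2) Let $h_k=\Lambda f_k+ig_k$. The operator $\omega-\Lambda$ is bounded on $L^2$, and $\|f_k\|_2\lesssim\lambda_k$. So
$$\omega v_k+i\partial_tv_k=e^{-i(t-t_k)\omega}(h_k+\epsilon_k),\qquad\|\epsilon_k\|_2\to0.$$
From (5.5) and the embedding $L^{p'}\subset H^{-1}$,
$$\|\Lambda^{1/2}h_k\|_{r'}\lesssim\lambda_k^{1/r},\qquad\|\Lambda h_k\|_2\lesssim\lambda_k^{-1},\qquad\|\Lambda^{-1}h_k\|_2\lesssim\lambda_k.\tag{5.6}$$
The contribution of $\epsilon_k$ to the $N^*$ norm tends to zero by (2.2). By (2.1) and (5.6),
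$$\|\Lambda^{-1/2}e^{-is\omega}h_k\|_r^r\lesssim\lambda_k|s|^{-2}.$$
Integrating over $|s|\ge R\lambda_k$ proves (2).

(3) We have
$$\langle\vec v_k,\vec v_k'\rangle_{\mathcal H}=\operatorname{Re}\langle e^{i(t_k-t_k')\omega}h_k,h_k'\rangle+o(1).$$
By (2.1) and (5.6), the main term is at most a constant times
$$\min\Big\{\frac{\lambda_k}{\lambda_k'},\ \frac{\lambda_k'}{\lambda_k},\ \Big(\frac{\lambda_k\lambda_k'}{|t_k-t_k'|^2}\Big)^{1/r}\Big\}.$$
Suppose this minimum is bounded below along a subsequence. Then $\lambda_k\simeq\lambda_k'$ and $|t_k-t_k'|\lesssim\lambda_k$, so orthogonality forces $d(z_k,z_k')/\lambda_k\to\infty$. For large $k$ the two waves then have disjoint supports at time $t_k$, and their inner product vanishes by (3.1). ∎

## 6. Proof of Theorem 1(a) and (b)

By Lemma 3, it suffices to bound $\|u\|_{Z(I)}$ uniformly over admissible solutions $u$ and compact intervals $I$ of existence. Suppose there is no such bound.

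### Step 1. Infinitely many bubbles

Choose admissible solutions $u_k$ and compact intervals on which $\|u_k\|_Z^q=k^2$. Split each interval into $k$ consecutive blocks with $\|u_k\|_Z^q=k$. By (3.7), one block has $\int P(u_k)\,dt\le C(E_0)/k$.

Translate that block in time and subdivide it. We obtain $0=s_k^0<s_k^1<\dots<s_k^k$ with
$$\|u_k\|_{Z([s_k^{j-1},s_k^j])}=1\quad(1\le j\le k),\qquad\int_0^{s_k^k}P(u_k)\,dt\to0.$$
For each fixed $j$ and all large $k$, Lemma 6 gives $(t_k^j,z_k^j,\lambda_k^j)$ for which (4.1) holds on
$$[t_k^j,t_k^j+c\lambda_k^j]\subset[s_k^{j-1},s_k^j].$$
Since $\lambda_k^j\to0$, this defines a frame for every $j\in\mathbb N$.

After passing to a diagonal subsequence, we may assume:

- any two of these frames are equivalent or orthogonal;
- $-t_k^j/\lambda_k^j\to\tau_j\in[-\infty,0]$ for each $j$;
- $T_k^j\vec u_k(t_k^j)$ converges weakly, locally, for each $j$.

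Let $U^j$ be the global Euclidean solution given by Lemma 7. For each fixed $j^*\ge j$, the convergence (5.4) holds in frame $j$ with $I_k=[0,s_k^{j^*}]$, because $\|u_k\|_{Z(I_k)}^q=j^*$.

By (4.1) and Rellich's theorem, $\int_{|\xi|\le2}|U^j(0)|\,d\xi\ge c$. So $\|\nabla U^j(0)\|_2$ is bounded below independently of $j$. The same is then true of $E_e(\vec U^j)$; in the focusing case we use the Euclidean version of (3.5). By energy conservation,
$$\inf_\tau\|\vec U^j(\tau)\|_{\mathcal H_e}\ge c_1>0,\tag{6.1}$$
with $c_1$ independent of $j$.

We now show that there are finitely many equivalence classes of frames and that each class is finite.

### Step 2. There are finitely many classes

Fix $j$, and drop it from the notation for the frame. Define
$$\vec\psi^j=\lim_{\tau\to\tau_j}\mathcal L_e(-\tau)\vec U^j(\tau).$$
The limit exists in $\mathcal H_e$, by continuity if $\tau_j$ is finite and by scattering otherwise. By (6.1), $\|\vec\psi^j\|_{\mathcal H_e}\ge c_1$.

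Let $\vec\phi\in\mathcal D$, and let $v_k$ and $V$ be as in Lemma 8. We claim that
$$\langle\vec u_k(0),\vec v_k(0)\rangle_{\mathcal H}\to\langle\vec\psi^j,\vec\phi\rangle_{\mathcal H_e}.\tag{6.2}$$
Duhamel's formula gives
$$\langle\vec u_k(0),\vec v_k(0)\rangle_{\mathcal H}=\langle\vec u_k(t_k),T_k^{-1}\vec\phi\rangle_{\mathcal H}-\int_0^{t_k}\langle F(u_k),\partial_tv_k\rangle\,dt.$$
By (5.3), the first term on the right tends to $\langle\vec U^j(0),\vec\phi\rangle_{\mathcal H_e}$.

Fix $R>0$. By (2.7), $\|F(u_k)\|_{N([0,t_k])}\le C(K,j)$. By Lemma 8(2), the part of the integral with $t<t_k-R\lambda_k$ has absolute value at most $C(K,j,\vec\phi)R^{-1/r}+o(1)$.

Put $\tau_R=\max(\tau_j,-R)$. After rescaling, the remaining part of the integral is
$$\int_{\max(-t_k/\lambda_k,-R)}^0\int F(\tilde u_k)\,\partial_\tau\tilde v_k\,a_k^{-n}\,d\xi\,d\tau\ \longrightarrow\ \int_{\tau_R}^0\int F(U^j)\,\partial_\tau V\,d\xi\,d\tau.$$
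Indeed, (5.4) gives strong $L^{p'}_{\rm loc}$ convergence of the nonlinearity, and Lemma 8(1) gives weak $L^p$ convergence of the other factor.

The Euclidean Duhamel formula now yields
$$\limsup_k\Big|\langle\vec u_k(0),\vec v_k(0)\rangle_{\mathcal H}-\langle\vec U^j(\tau_R),\vec V(\tau_R)\rangle_{\mathcal H_e}\Big|\le C(K,j,\vec\phi)R^{-1/r}.$$
Letting $R\to\infty$ proves (6.2).

For each $j$ choose $\vec\phi^j\in\mathcal D$ of unit norm with $\langle\vec\psi^j,\vec\phi^j\rangle_{\mathcal H_e}\ge c_1/2$, and let $v_k^j$ be the associated test wave. Suppose $\mathcal J$ is a finite set of indices of pairwise orthogonal frames. By (6.2), (3.7) and Lemma 8(3),
$$\frac{c_1}2|\mathcal J|\le\lim_k\Big\langle\vec u_k(0),\sum_{j\in\mathcal J}\vec v_k^j(0)\Big\rangle_{\mathcal H}\le K|\mathcal J|^{1/2}.$$
So there are at most $4K^2/c_1^2$ classes.

### Step 3. Each class is finite

Fix $i$. Let $\mathcal J$ be a finite set of indices of frames equivalent to frame $i$, and put $j^*=\max(\mathcal J\cup\{i\})$. The cylinders
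$$(t_k^j,t_k^j+c\lambda_k^j)\times B(z_k^j,\lambda_k^j),\qquad j\in\mathcal J,$$
are pairwise disjoint and lie in $[0,s_k^{j^*}]\times\mathbb H$.

Let $C_k^j$ be their images in the coordinates $(\tau,\xi)$ of frame $i$. By equivalence, these sets lie in a fixed compact set, and the ratios $\sigma_k^j=\lambda_k^j/\lambda_k^i$ are bounded above and below as $k\to\infty$. For large $k$, a change of variables and (4.1) give
$$|C_k^j|\le C(\sigma_k^j)^{n+1},\qquad\iint_{C_k^j}|\tilde u_k|\ge\tfrac12c^2(\sigma_k^j)^{(n+4)/2},$$
with $C$ independent of $j$ and $\mathcal J$.

By (5.4), for large $k$ the second inequality also holds for $U^i$, with $\frac14$ in place of $\frac12$. Since $(n+1)/q'=(n+4)/2$, Hölder's inequality gives
$$\|U^i\|_{L^q(C_k^j)}\ge c_2>0,$$
with $c_2$ independent of $j$ and $\mathcal J$. Summing over the disjoint sets,
$$|\mathcal J|\,c_2^q\le\|U^i\|_{L^q(\mathbb R^{1+n})}^q<\infty.$$
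So the class of $i$ is finite.

Steps 2 and 3 partition $\mathbb N$ into finitely many finite sets, which is impossible. This proves (1.2), and Lemma 3 gives global existence and scattering. ∎

## 7. Proof of Theorem 1(c)

We use the concavity method of Levine [Le] and Payne–Sattinger [PS], modified to allow $u_0\notin L^2$. Suppose $u$ exists on $[0,\infty)$. By Section 3, $Q(u(t))>\kappa$ for all $t$.

Since $pE<pE_*=(\frac p2-1)\kappa$, there is $\delta>0$ with $pE\le(\frac p2-1-\delta)Q(u(t))$ for all $t$. The definition of the energy then gives
$$P(u)\ge\frac p2\|u_t\|_2^2+(1+\delta)Q(u).\tag{7.1}$$

Choose $g\in X$ with $u_0-g\in C_c^\infty$ and $\|g\|_X\le\varepsilon$. Then $w=u-g$ belongs to $C^1_tL^2\cap C_tH^1$, and $w_{tt}\in C_tH^{-1}$. So $Y=\|w\|_2^2$ is $C^2$, with $Y'=2\langle w,u_t\rangle$ and
$$\tfrac12Y''=\|u_t\|_2^2-Q(u)+P(u)+\langle u,g\rangle_X-\langle F(u),g\rangle.$$
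The last two terms are bounded in absolute value by
$$\varepsilon Q^{1/2}+C\varepsilon P^{1-1/p}\le C'\varepsilon(Q+P),$$
where we used $Q>\kappa$.

Now use (7.1) and $1+p/2>2$. For small $\varepsilon$ there is $\gamma>1$ such that
$$Y''\ge4\gamma\|u_t\|_2^2+\delta\kappa.$$
Hence $Y$ and $Y'$ are positive for large $t$, and $YY''\ge\gamma(Y')^2$ by Cauchy–Schwarz. Then $Y^{1-\gamma}$ is positive, concave and strictly decreasing on a half-line, which is impossible. Time reversal handles negative times. ∎
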